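\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ibf}{\mathbf{i}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\up}{\underline{p}}
\newcommand{\poi}{\mathrm{POI}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Local Limit of the Random Degree Constrained Process\\ on Arbitrary Host Graphs}
\author{Claude}
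\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\'ath, Sz\H{o}ke and Warnke found the local weak limit of the random degree constrained process on almost regular host graphs of high degree. We remove the assumptions on the host graph. For bounded degree constraints, once a fraction $T$ of the edges has been examined, the neighborhood of a typical vertex is within total variation distance $O(T)$ of an explicit random tree. This bound is uniform over all host graphs, and its order is optimal. We also treat unbounded constraints, and characterize the hosts that have the same local limit as the complete graph. Finally, we settle a problem of Warnke and Wormald for every $d\ge3$: the critical time of the random $d$-process exceeds $1/2$. It is, moreover, strictly decreasing in $d$.
\end{abstract}

\section{Introduction}
In this paper we describe the local structure of the random degree constrained process (RDCP) on a general host graph. In the RDCP every vertex has a degree constraint, the edges of the host are examined in random order, and an edge is kept if both of its end-vertices still have room for it. On the complete graph, with all constraints equal to $d$, this is the random $d$-process~\cite{RW}.

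R\'ath, Sz\H{o}ke and Warnke~\cite[Theorem~1.12]{RSW} proved that on almost regular hosts of diverging degree the RDCP converges locally to the RDCP on the Poisson weighted infinite tree (PWIT). Their proof explores all edges that could affect a given neighborhood, and it needs this set to be small. On an irregular host, different vertices live on different time scales, and this set can reach most of the graph. We replace the exploration by a stability estimate that does not depend on the degrees of the host.

We obtain the following results.
\begin{enumerate}[label={(\arabic*)}]
\item \textbf{Local Approximation:} On every host graph the RDCP is locally close to the RDCP on a multi-type PWIT, with an error of optimal order; see Theorems~\ref{thm:main} and~\ref{thm:unbounded} and Proposition~\ref{prop:sharp}.
\item \textbf{Regular Hosts and Universality:} On $r$-regular hosts the error is $O(r^{-1/2})$ at all times, including the final graph; see Corollary~\ref{cor:regular}. The limit of~\cite{RSW} arises if and only if the host becomes almost regular after deleting a vanishing fraction of its vertices; see Theorem~\ref{thm:univ}.
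\item \textbf{Critical Time:} The inequality $t_c>1/2$, proved in~\cite{RSW} for large degree constraints, holds for every constraint distribution other than the constant~$1$; see Theorem~\ref{thm:tc}.
\end{enumerate}
Sections~\ref{ss:model} and~\ref{ss:tree} define the process and the limit object. Sections~\ref{ss:main}--\ref{ss:tc} state the results, and Section~\ref{ss:related} discusses earlier work.

\subsection{RDCP on an arbitrary host graph}\label{ss:model}
Let $G$ be a finite simple graph with vertex set $V$, let $n=|V|$, and let $r>0$ be any number. We write $u\sim v$ for adjacency in $G$. The \textbf{degree constraints} $d(v)\in\mathbb{N}_+$ are independent, with laws $p^v_k=\prob(d(v)=k)$ that may depend on $v$. In particular, they may be deterministic.

\begin{definition}[RDCP]
Give the edges of $G$ independent exponential \textbf{activation times} of rate $1/r$. Starting from the empty graph on $V$, accept an edge at its activation time if neither end-vertex is saturated, where $v$ is \textbf{saturated} once its degree equals $d(v)$. We write $G(t)$ for the graph of the edges accepted by time $t\in[0,\infty]$.
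\end{definition}

\subsection{RDCP on the typed PWIT}\label{ss:tree}
\begin{definition}[Typed PWIT]
The \textbf{typed PWIT} of $G$ is a random rooted tree whose nodes have types in $V$. A node of type $v$ has a constraint with law $p^v$. For every $u\sim v$ it has children of type $u$, and the labels of the edges to these children form a Poisson point process (PPP) of intensity $1/r$ on $\mathbb{R}_+$. All these objects are independent. We run the RDCP on this tree with the labels as activation times, and write $\mathcal{T}(t)$ for the component of the root at time $t$.
\end{definition}

As in~\cite{RSW}, this is well-defined. The fate of an edge depends only on paths with decreasing labels, and the expected number of such downward paths of length $k$ from a node, with labels at most $t$, is at most $(nt/r)^k/k!$. If $G$ is $r$-regular and all constraints have the same law $\up$, then forgetting the types gives the usual PWIT, and $\mathcal{T}(t)$ becomes the limit object $G^\infty_{\up}(t)$ of~\cite{RSW}.

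\subsection{Local approximation}\label{ss:main}
For $R\ge1$, let $B^R_t(v)$ be the subgraph of $G(t)$ induced by the vertices within distance $R$ of $v$, rooted at $v$. Each vertex is marked by its name and its constraint, and each edge by its activation time. Let $\bar B^R_t(v)$ be the corresponding ball of $\mathcal{T}(t)$ when the root has type $v$, with types in place of names. With $o,o'$ independent uniform vertices, put
\[
\varepsilon_1:=d_{\mathrm{TV}}\bigl(B^R_t(o),\bar B^R_t(o)\bigr)=\frac1n\sum_{v\in V}d_{\mathrm{TV}}\bigl(B^R_t(v),\bar B^R_t(v)\bigr),
\]
and let $\varepsilon_2$ be the total variation distance between $(B^R_t(o),B^R_t(o'))$ and two independent copies of $\bar B^R_t(o)$. These quantities control the empirical neighborhood statistics: for every measurable set $\mathcal{A}$ of marked balls,
\begin{equation}\label{eq:second}
\ev\Bigl[\Bigl(\frac1n\sum_{v\in V}\one\{B^R_t(v)\in\mathcal{A}\}-\prob\bigl(\bar B^R_t(o)\in\mathcal{A}\bigr)\Bigr)^2\Bigr]\le2\varepsilon_1+\varepsilon_2.
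\end{equation}

\begin{theorem}[Local approximation on every host graph]\label{thm:main}
For all $\Delta,R\ge1$ there is $C=C(\Delta,R)$ with the following property. For every graph $G$, all $r,t>0$ and all independent constraints bounded by $\Delta$,
\[
\varepsilon_1\le C\,\frac tr\qquad\text{and}\qquad\varepsilon_2\le C\Bigl(\frac tr+\frac1n\Bigr).
\]
\end{theorem}

No relation between $r$ and the degrees of $G$ is assumed. Neither the rate nor the range $t=o(r)$ can be improved.

\begin{proposition}[Sharpness]\label{prop:sharp}
Let the constraints be i.i.d.\ with a bounded non-degenerate law $\up$, and let $R=1$. There is $c=c(\up)>0$ such that for all $r,t>0$ some host $K_{m,m}$ has $\varepsilon_1\ge c\min\{t/r,1\}$. For $G=K_{r,r}$ and $t=\infty$ we have $\varepsilon_1\ge cr^{-1/2}$. Both bounds remain true if all marks are erased.
\end{proposition}

For unbounded constraints we only need a sparsity condition, which keeps the neighborhoods tight. Random constraints are covered by conditioning on them.

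\begin{theorem}[Unbounded constraints]\label{thm:unbounded}
Consider a sequence of host graphs with deterministic constraints, and parameters with $t/r\to0$. Put $\kappa(v):=\min\{d(v),\,t\deg_G(v)/r\}$, and assume that the random variables $\kappa(o)$ are uniformly integrable. Then $\varepsilon_1\to0$ for every $R$. If $n\to\infty$, then also $\varepsilon_2\to0$.
\end{theorem}

We will prove the two theorems in Section~\ref{sec:local}, and Proposition~\ref{prop:sharp} in Section~\ref{ss:regular}.

\subsection{Regular hosts and universality}
Now let the constraints be i.i.d.\ copies of a random variable $D$ with law $\up=(p_k)_{k\ge1}$.

\begin{corollary}[Rate of convergence on regular hosts]\label{cor:regular}
If $G$ is $r$-regular and $D\le\Delta$, then $\varepsilon_1\le C(\Delta,R)\min\{t/r,\,r^{-1/2}\}$ for all $t\in[0,\infty]$.
\end{corollary}

By Proposition~\ref{prop:sharp}, the order $r^{-1/2}$ is optimal whenever $D$ is not constant. We make no such claim for constant $D$.

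Local convergence in probability means that, for every $R$, the proportion of vertices with any given unmarked $R$-neighborhood converges in probability to the corresponding probability in the limit. For $A\subseteq V$ let $\deg_A(v)$ be the number of $G$-neighbors of $v$ in $A$.

\begin{theorem}[Universality class of the PWIT]\label{thm:univ}
Let $\ev(D)<\infty$. For any sequence of host graphs and parameters $r\to\infty$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For every fixed $t\in[0,\infty]$, the graphs $G(t)$ converge locally in probability to $G^\infty_{\up}(t)$.
\item There are sets $A\subseteq V$ with $|V\setminus A|=o(n)$ and $\sum_{v\in A}|\deg_A(v)-r|=o(rn)$.
\end{enumerate}
If (ii) holds with $A=V$, then (i) also holds when $\ev(D)=\infty$.
\end{theorem}

The case $A=V$ of (ii)$\Rightarrow$(i) is~\cite[Theorem~1.12]{RSW}. In general the deleted vertices may meet almost all edges of the host. We will prove both results in Section~\ref{sec:univ}.

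\subsection{Critical time}\label{ss:tc}
Following~\cite{RSW}, let $F_{\up}(t)$ be the expected degree of the root of $G^\infty_{\up}(t)$, and put
\[
\hat t_c(\up):=\sup\bigl\{t:\ev|V(G^\infty_{\up}(t))|<\infty\bigr\},\qquad t_c(\up):=F_{\up}\bigl(\hat t_c(\up)\bigr)/2.
\]
If $2\le D\le\Delta$, then by~\cite[Proposition~1.20]{RSW} this is the threshold of Warnke and Wormald~\cite{WW}: on $K_n$ the giant component appears after about $t_c(\up)\,n$ accepted edges. Write $t_c(d)$ when $D=d$. Warnke and Wormald~\cite[Section~6]{WW} asked for a proof that $t_c(d)>1/2$ for all $d\ge3$, so that the giant comes later than in the Erd\H{o}s--R\'enyi process. For large $d$ this follows from the expansion $t_c(d)=1/2+(1+o(1))/(\ee\, d!)$ of~\cite[Theorem~1.22]{RSW}.

\begin{theorem}[Degree constraints always delay the phase transition]\label{thm:tc}
We have $t_c(\up)>1/2$ for every law $\up$ with $p_1<1$. Moreover,
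\[
t_c(d)>\frac12+\frac1{6\,d!}\quad(d\ge3),\qquad t_c(d)<\frac12+\frac2{3\,d!}\quad(d\ge4).
\]
In particular, $t_c(3)>t_c(4)>t_c(5)>\dots>1/2$.
\end{theorem}

We will prove Theorem~\ref{thm:tc} in Section~\ref{sec:tc}.

\subsection{Related work}\label{ss:related}
\textbf{RDCP.} The description of the limit by phantom saturation times, thinned Poisson processes and a differential equation is due to~\cite{RSW}; Section~\ref{sec:tree} begins with its multi-type version. R\'ath and Sz\H{o}ke~\cite{RS} determined the asymptotics of $t_c(\up)$ as $p_2\to1$. For constant $D$, the kernel that we use in Section~\ref{sec:tc} appears in the work of Harangi and M\'arton~\cite{HM} on cycle counts.

\smallskip
\textbf{Greedy matching.} If all constraints equal $1$, the RDCP is the random greedy matching. Gamarnik and Goldberg~\cite{GG} analyzed it on regular graphs of large girth. Bennett and Bohman~\cite{BB} tracked it on regular graphs and hypergraphs of sufficiently high degree. Lemma~\ref{lem:delete} is a version of the classical fact that deleting a vertex changes a greedy matching along a single alternating path.

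\smallskip
\textbf{Mean-field approximation.} Comparing generators, and bounding the error by second derivatives of the limiting flow, is an established method; see for example~\cite{AG,CST}. Our contribution to it is a bound on these derivatives that does not depend on the total jump rates. For a multi-type local limit of uniform spanning trees of dense irregular hosts, see~\cite{HNT}.

\subsection{Outline of the rest of this paper}
Section~\ref{sec:tree} computes the law of a ball of $\mathcal{T}(t)$. Section~\ref{sec:flow} proves the stability estimate and compares the RDCP with a deterministic flow. Section~\ref{sec:local} turns this comparison into a bound in total variation. Section~\ref{sec:univ} treats regular hosts and universality, and Section~\ref{sec:tc} the critical time.

\section{Properties of the limit object}\label{sec:tree}
In Sections~\ref{sec:tree}--\ref{sec:local} we rescale time so that $r=1$. The time horizon is then $T:=t/r$, and we may assume $T\le1$. From now on $t$ is a variable in $[0,T]$. We treat two settings together.
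\begin{enumerate}[label=(\Roman*)]
\item The constraints are at most $\Delta$. We put $\kappa(v):=\Delta$. Constants $C$ depend only on $\Delta$ and $R$.
\item The constraints are deterministic, $\Delta$ is their maximum, and $\kappa(v)=\min\{d(v),T\deg_G(v)\}$. Constants $C$ depend only on $R$ and on a cutoff $L\ge1$, and not on $\Delta$.
\end{enumerate}
Put $\psi_k(y):=\prob(\poi(y)<k)$ and $\Psi_v:=\sum_kp^v_k\psi_k$. Since $\psi_k'(y)=-\prob(\poi(y)=k-1)$, every non-zero combination $\Psi$ of the $\psi_k$ with non-negative coefficients satisfies
\begin{equation}\label{eq:psi}
0\le-\Psi'\le\Psi,\qquad|\Psi''|\le\Psi,\qquad(\log\Psi)''\ge-2.
\end{equation}

Call a child \textbf{available} if the label of its edge is smaller than its phantom saturation time, which is the time at which it saturates when this edge is erased. An unsaturated node accepts a child if and only if the child is available. By Poisson thinning, the labels of the available children of a node of type $v$ form a PPP. Let $\lambda_v(t)$ be its mean on $[0,t]$. A root of type $v$ is unsaturated at time $t$ with probability $\bar a_v(t):=\Psi_v(\lambda_v(t))$, and therefore
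\begin{equation}\label{eq:lambda}
\lambda_v'=\sum_{u\sim v}\Psi_u(\lambda_u),\qquad\lambda_v(0)=0.
\end{equation}
In particular, $\lambda_v$ is concave and $\lambda_v(T)\le T\deg_G(v)$.

Call a finite marked rooted tree $\bb$ \textbf{admissible} if it has depth at most $R$, its labels are distinct and lie in $[0,T]$, adjacent nodes have adjacent types, and every node $\ibf$ has degree at most its constraint $d_\ibf$. If $\ibf$ has depth $R$, let $k_\ibf:=d_\ibf$ and let $\sigma_\ibf$ be the label of its edge. Otherwise let $k_\ibf:=1$, and let $\sigma_\ibf$ be the largest label at $\ibf$ if $\ibf$ has degree $d_\ibf$, and $T$ if not. In expressions such as $\lambda_\ibf$, a node stands for its type.

\begin{lemma}[Density of a ball]\label{lem:density}
With respect to Lebesgue measure on the labels, the density of $\bar B^R_T(v)$ at an admissible $\bb$ with root type $v$ is
\[
\bar g(\bb)=\prod_{\ibf\in\bb}p^{\ibf}_{d_\ibf}\,\psi_{k_\ibf}\bigl(\lambda_\ibf(\sigma_\ibf)\bigr).
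\]
\end{lemma}
\begin{proof}
By the Mecke formula we may insert $\bb$ into the tree, and give each of its nodes an independent family of further children. The ball equals $\bb$ if and only if the constraints are as prescribed and each $\ibf$ has fewer than $k_\ibf$ further available children before time $\sigma_\ibf$.
\end{proof}

For a node $\ibf$ of $\mathcal{T}(T)$, let $S_\ibf$ consist of the labels of its edges in $\mathcal{T}(T)$, together with $T$ if $\ibf$ is unsaturated. For nodes of the ball we always have $\sigma_\ibf\in S_\ibf$. If the root $\varnothing$ has type $v$, then
\begin{equation}\label{eq:nu}
S_\varnothing\text{ has mean measure }\bar a_v(t)\,\nu_v(\dd t),\qquad\text{where }\nu_v(\dd t):=\lambda_v'(t)\,\dd t+\delta_T(\dd t).
\end{equation}

If the root type is uniform, then $\mathcal{T}(T)$ satisfies the \textbf{mass transport principle}: $\ev\sum_\ibf f(\varnothing,\ibf)=\ev\sum_\ibf f(\ibf,\varnothing)$ for every measurable $f\ge0$ of the marked tree and two of its nodes. Indeed, by the Mecke formula, the typed PWIT seen from an edge at the root consists of two independent typed PWITs, and the weight $n^{-1}\one\{u\sim v\}\,\dd t$ of their root types and of the label is symmetric. This involution invariance passes to $\mathcal{T}(T)$, and it is equivalent to mass transport~\cite[Proposition~2.2]{AL}.

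\begin{lemma}[Repeated types]\label{lem:repeat}
The probability that $\bar B^R_T(v)$ has at most $k$ nodes, all with $\kappa\le L$, and contains two nodes of the same type, is at most $k(k+L)T$. For the union of two independent copies of $\bar B^R_T(o)$ the same holds with an additional term $1/n$.
\end{lemma}
\begin{proof}
Reveal the root types first; two of them agree with probability $1/n$. Then reveal the types and labels of accepted children in breadth-first order. Stop on seeing more than $k$ nodes, or a type with $\kappa>L$.

When we reach a non-root node $\ibf$, all that is known about its subtree is that $\ibf$ is available. So the PPP of its available children is conditioned to have fewer than $d_\ibf$ points before a given time. This event survives the deletion of a point, and so does the acceptance of any other point. Each type has intensity at most $1$. By the Mecke formula, $\ibf$ has on average at most $T$ accepted children of any given type, and hence at most $\kappa(\ibf)$ accepted children. For the same reason, the expected number of pairs of accepted children of equal type is at most $T\kappa(\ibf)$. The same bounds hold at a root. Thus each of the at most $k$ steps creates a repetition with probability at most $(k+L)T$.
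\end{proof}

\section{The mean-field flow}\label{sec:flow}
In this section we extend~\eqref{eq:lambda} to a flow that can be started from any state of the RDCP. Section~\ref{ss:linear} studies its linearization, and Section~\ref{ss:compare} compares it with the process.

A \textbf{state} is a triple $z=(x,H,w)$ with
\[
1\ge x_{v,1}\ge\dots\ge x_{v,\Delta}\ge x_{v,\Delta+1}=0,\qquad H_v\ge0,\qquad w_{uv}=w_{vu}\in[0,1],\qquad w_{vv}=0.
\]
One should think of $x_{v,k}$ as the probability that $v$ has room for at least $k$ more edges. Put
\[
a_v:=x_{v,1},\qquad\pi_{v,k}:=x_{v,k}-x_{v,k+1},\qquad h_v:=\sum_uw_{uv}a_u.
\]
The \textbf{flow} started from $z$ at time $s\in[0,T]$ keeps $w$ fixed and solves
\begin{equation}\label{eq:flow}
\dot x_{v,k}=-h_v\pi_{v,k},\qquad\dot H_v=h_v.
\end{equation}
Write $\tau:=t-s$ and $\mu_v(t):=H_v(t)-H_v(s)$. Then
\begin{equation}\label{eq:explicit}
x_{v,k}(t)=\sum_{j=0}^{\Delta-k}x_{v,k+j}(s)\,\prob\bigl(\poi(\mu_v(t))=j\bigr).
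\end{equation}
So the flow stays in the state space, and $a_v(t)=\alpha_v(\mu_v(t))$ with $\alpha_v:=\sum_k\pi_{v,k}(s)\psi_k$. Since $h_v$ is non-increasing, $\tau h_v\le\mu_v$. Together with $y\psi_k(y)\le k\psi_{k+1}(y)$, this gives
\begin{equation}\label{eq:poisson}
\tau h_vx_{v,2}\le\Delta a_v,\qquad\tau h_va_v\le\Delta.
\end{equation}

\subsection{Stability of the linearized flow}\label{ss:linear}
Derivatives of the flow with respect to its initial state solve equations of the form
\begin{equation}\label{eq:linear}
\dot\zeta_{v,k}=-h_v(\zeta_{v,k}-\zeta_{v,k+1})-\pi_{v,k}\sum_uw_{uv}\zeta_{u,1}+f_{v,k},\qquad\zeta_{v,\Delta+1}=0.
\end{equation}
For any such array we write $|\zeta_v|:=\sum_k|\zeta_{v,k}|$, $\norm\zeta:=\sum_v|\zeta_v|$ and $W_\zeta:=\sum_vh_v|\zeta_v|$. The next lemma is the key estimate. It says that a perturbation does not grow, and that it spends little time at vertices with large rate $h_v$.

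\begin{lemma}[Contraction and smoothing]\label{lem:linear}
Let $\zeta$ solve~\eqref{eq:linear} on $[s,T]$.
\begin{enumerate}[label=(\alph*)]
\item We have $\norm{\zeta(t)}\le\norm{\zeta(s)}+\int_s^t\norm f$.
\item If $j=1$, or if $j=0$ and $\zeta(s)=0$, then
\[
\int_s^T\tau^jW_\zeta\,\dd t\le7\Delta^2\int_s^T\tau^j\Bigl(\frac{\norm\zeta}\tau+\sum_v(1+\tau h_v)|f_v|\Bigr)\dd t.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Put $I_v:=\sum_uw_{uv}|\zeta_{u,1}|$ and
\[
Y:=\sum_vh_v|\zeta_{v,1}|,\qquad Q:=\sum_vh_v^2|\zeta_{v,1}|,\qquad M:=\sum_{v,k}k|\zeta_{v,k}|.
\]
By the symmetry of $w$ we have $\sum_va_vI_v=Y$. For almost every $t$,
\begin{equation}\label{eq:abs}
\frac{\dd}{\dd t}|\zeta_{v,k}|\le-h_v|\zeta_{v,k}|+h_v|\zeta_{v,k+1}|+\pi_{v,k}I_v+|f_{v,k}|.
\end{equation}
Summing over $k$ gives $\frac{\dd}{\dd t}|\zeta_v|\le-h_v|\zeta_{v,1}|+a_vI_v+|f_v|$, and summing over $v$ gives (a).

For (b), note that $\dot h_u=-\sum_vw_{uv}h_v\pi_{v,1}\le0$. Hence
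\[
\sum_u\dot h_u|\zeta_u|\le\sum_u\dot h_u|\zeta_{u,1}|=-\sum_vh_v\pi_{v,1}I_v.
\]
Using $a_v-\pi_{v,1}=x_{v,2}$ and then~\eqref{eq:poisson}, we obtain
\[
\dot W_\zeta\le-Q+\sum_vh_vx_{v,2}I_v+\sum_vh_v|f_v|\le-Q+\frac{\Delta Y}\tau+\sum_vh_v|f_v|.
\]
Multiplying~\eqref{eq:abs} by $k$ and summing gives $\dot M\le-W_\zeta+\Delta Y+\Delta\norm f$. Thus $\Lambda:=\tau^{j+1}W_\zeta+3\tau^jM$ satisfies
\[
\dot\Lambda\le\tau^j\Bigl(-W_\zeta+(4\Delta Y-\tau Q)+\frac{3\Delta\norm\zeta}\tau+\sum_v(3\Delta+\tau h_v)|f_v|\Bigr).
\]
Since $4\Delta h-\tau h^2\le4\Delta^2/\tau$ for all $h$, we have $4\Delta Y-\tau Q\le4\Delta^2\norm\zeta/\tau$. Now integrate, using $\Lambda(s)=0$ and $\Lambda(T)\ge0$.
\end{proof}

\subsection{Comparison with the process}\label{ss:compare}
A \textbf{test family} consists of functions $\ell_v(t,H)$ on $[0,T]\times\mathbb{R}_+$, one for each $v\in V$. We require that $\ell_v$, $\partial_H\ell_v$ and $\partial_H^2\ell_v$ are continuous, are bounded by $1$ in absolute value, and vanish when $|H-\lambda_v(t)|\ge1$. In setting~(II) they must also vanish when $\lambda_v(t)\ge L$. Using the flow started from $z$ at time $s$, define
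\[
\cU(s,z):=\sum_v\int_{[s,T]}a_v(t)\,\ell_v(t,H_v(t))\,\nu_v(\dd t).
\]
As~\eqref{eq:flow} is polynomial, $\cU$ is $C^1$ in $(s,z)$ and $C^2$ in $z$.

\begin{lemma}[Derivative bounds]\label{lem:deriv}
In both settings, $|\partial_\eta^2\cU|\le CT\norm\eta^2$ for every direction $\eta$ in the $x$-variables, and $|\partial\cU/\partial w_e|\le CT$ for every pair $e$ of vertices.
\end{lemma}
\begin{proof}
Let $\norm\eta=1$, and write $\partial$ for $\partial_\eta$. Then $\xi:=\partial x$ solves~\eqref{eq:linear} with $f=0$. Hence $\norm\xi\le1$, and $w\le1$ gives $|\partial h_v|\le1$ and $|\partial\mu_v|\le\tau$. Next, $\zeta:=\partial^2x$ solves~\eqref{eq:linear} with $\zeta(s)=0$ and $f_{v,k}=-2(\xi_{v,k}-\xi_{v,k+1})\partial h_v$. So $|f_v|\le4|\xi_v|$ and $\norm\zeta\le4\tau$.

The function $\alpha_v$ is linear in $x(s)$. By~\eqref{eq:explicit}, its derivative $\alpha_v^\eta$ in direction $\eta$ satisfies $|\alpha^\eta_v|\le|\eta_v|\psi_\Delta$ and $|(\alpha^\eta_v)'|\le2|\eta_v|\psi_\Delta$. Let $\one_v(t)$ indicate that $|H_v(t)-\lambda_v(t)|<1$, and in setting~(II) also that $\lambda_v(t)<L$. The chain rule and~\eqref{eq:psi} give
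\begin{equation}\label{eq:chain}
|\partial^2(a_v\ell_v)|\le6\cdot\one_v\cdot\Bigl(\tau|\eta_v|\psi_\Delta(\mu_v)+a_v(\partial\mu_v)^2+a_v|\partial^2\mu_v|\Bigr).
\end{equation}

\emph{Setting (I).} Two applications of Lemma~\ref{lem:linear}(b) give first $\int_s^T\tau W_\xi\le CT$ and then $\int_s^TW_\zeta\le CT$. Let $s\le t'\le t$ with $\one_v(t)=1$. Then $\lambda_v(t)\ge H_v(t')-1$ and $H_v(t)\ge\lambda_v(t)-1$. Since $\psi_\Delta(y)\le2^\Delta\ee^{-y/2}$, the substitution $y=\lambda_v(t)$ yields
\[
\int_{[t',T]}\psi_\Delta\bigl(H_v(t)-H_v(t')\bigr)\one_v(t)\,\nu_v(\dd t)\le C.
\]
With $t'=s$ this bounds the total contribution of the first term of~\eqref{eq:chain} by $CT$. As $a_v(t)\le a_v(t')\psi_\Delta(H_v(t)-H_v(t'))$, it also gives
\begin{equation}\label{eq:tail}
\int_{[t',T]}a_v\one_v\,\dd\nu_v\le Ca_v(t').
\end{equation}
We have $(\partial\mu_v(t))^2\le2\int_s^t\tau|\partial h_v|$ and $|\partial^2\mu_v(t)|\le\int_s^t|\partial^2h_v|$. By Fubini's theorem, \eqref{eq:tail} and the symmetry of $w$, the other two terms contribute at most
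\[
C\int_s^T\sum_va_v\bigl(\tau|\partial h_v|+|\partial^2h_v|\bigr)\dd t\le C\int_s^T(\tau W_\xi+W_\zeta)\,\dd t\le CT.
\]

\emph{Setting (II).} Put $\rho_v:=\sum_kx_{v,k}$. By~\eqref{eq:explicit}, $\rho_v$ is linear in $x(s)$ for fixed $\mu_v$, and its derivative in $\mu_v$ is $-\alpha_v(\mu_v)$. Therefore
\[
|\partial\rho_v+a_v\partial\mu_v|\le|\eta_v|,\qquad\partial^2\rho_v=-2\alpha^\eta_v\,\partial\mu_v-\alpha_v'\,(\partial\mu_v)^2-a_v\partial^2\mu_v.
\]
It follows that $\sum_va_v|\partial\mu_v|\le2$, and then that $\sum_va_v|\partial^2\mu_v|\le8\tau$. So the brackets in~\eqref{eq:chain} sum to at most $11\tau$. When $\one_v(t)=1$, concavity gives $\lambda_v'(t)\le\lambda_v(t)/t\le L/\tau$. Hence $|\partial^2\cU|\le66(L+1)T$.

\emph{The derivative in $w_e$.} Now write $\partial$ for $\partial/\partial w_e$. Then $\zeta:=\partial x$ solves~\eqref{eq:linear} with $\zeta(s)=0$ and $|f_v|\le a_v\one\{v\in e\}$, so $\norm\zeta\le2\tau$. Also $|\partial(a_v\ell_v)|\le2\cdot\one_v\,a_v|\partial\mu_v|$. In setting~(I), Lemma~\ref{lem:linear}(b) and~\eqref{eq:poisson} give $\int_s^TW_\zeta\le CT$. As $\sum_va_v|\partial h_v|\le W_\zeta+2$, we conclude by~\eqref{eq:tail}. In setting~(II) we have $a_v|\partial\mu_v|=|\partial\rho_v|\le|\zeta_v|$, and we conclude from $\lambda_v'\le L/\tau$.
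\end{proof}

We return to the RDCP on $G$. Let $X_v(t)$ indicate that $v$ is unsaturated at time $t$. Let $\hat h_v(t)$ be the number of unsaturated $u\sim v$ with $uv\notin G(t)$, and put $\hat H_v(t):=\int_0^t\hat h_v$. Let $\bar\kappa:=1+\ev\kappa(o)$.

\begin{proposition}[Weak error]\label{prop:weak}
In both settings, every test family satisfies
\[
\Bigl|\sum_v\int\Bigl(\ev\bigl[X_v(t)\ell_v(t,\hat H_v(t))\bigr]-\bar a_v(t)\ell_v(t,\lambda_v(t))\Bigr)\nu_v(\dd t)\Bigr|\le C\bar\kappa nT.
\]
\end{proposition}
\begin{proof}
Encode the process by the state $Z_t$ with
\[
x_{v,k}=\one\{d(v)-\deg_{G(t)}(v)\ge k\},\qquad H=\hat H(t),\qquad w_e=\one\{e\in E(G)\setminus E(G(t))\}.
\]
This is a Markov process. Between jumps $\dot H_v=h_v$. An edge $e=uv$ is accepted at rate $w_ea_ua_v$, because an unaccepted edge with unsaturated end-vertices has not been activated yet. Its acceptance sets $w_e$ to $0$ and adds to $x$ the array $\eta^e$ with $\eta^e_{v,k}=-\pi_{v,k}\one\{v\in e\}$, which has norm $2$.

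At such a state, $\sum_{e=uv}w_ea_ua_v\eta^e$ equals the velocity $\dot x$ in~\eqref{eq:flow}. Along the flow, $\cU$ has time derivative $-\sum_va_v\ell_v\lambda_v'$. Dynkin's formula therefore gives
\begin{multline*}
\sum_v\int\ev\bigl[X_v\ell_v(t,\hat H_v)\bigr]\dd\nu_v-\ev\,\cU(0,Z_0)\\
=\ev\int_0^T\sum_{e=uv}w_ea_ua_v\Bigl(\cU(s,Z_s^e)-\cU(s,Z_s)-\partial_{\eta^e}\cU(s,Z_s)\Bigr)\dd s,
\end{multline*}
where $Z_s^e$ is the state after accepting $e$. The state space is convex, so by Lemma~\ref{lem:deriv} each bracket is $O(T)$. Hence the right-hand side is at most $CT\,\ev|E(G(T))|\le C\bar\kappa nT$ in absolute value.

In setting~(I) the initial state may be random. Replace the independent vectors $(x_{v,k})_k$ by their means, one vertex at a time. In each step the first-order term has mean zero, and the remainder is $O(T)$ by Lemma~\ref{lem:deriv}. Thus $\ev\,\cU(0,Z_0)=\cU(0,\ev Z_0)+O(nT)$ in both settings. By~\eqref{eq:lambda} and~\eqref{eq:explicit}, the flow started from $\ev Z_0$ has $H_v=\lambda_v$ and $a_v=\bar a_v$.
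\end{proof}

\section{Proof of the local approximation}\label{sec:local}
In this section we prove Theorems~\ref{thm:main} and~\ref{thm:unbounded}. Section~\ref{ss:delete} shows that the cumulative rate at which a vertex is offered edges is close to $\lambda_v$. Section~\ref{ss:lower} deduces a lower bound on the density of a ball, and Section~\ref{ss:sum} sums the errors.

We use the standard Poisson embedding~\cite{BM}. On an enlarged probability space, counting processes with predictable intensities and no common jumps can be realized as the points that lie below the graphs of their intensities in independent planar unit PPPs.

\subsection{Deleting vertices}\label{ss:delete}
For $U\subseteq V$ we run the RDCP on $G-U$ with the same constraints and activation times. Let $\cG_U$ be the $\sigma$-algebra generated by these data on $G-U$. For $v\in U$, let $h^U_v(t)$ be the number of $u\sim v$ outside $U$ that are unsaturated in this process, and put $H^U_v(t):=\int_0^th^U_v$. For $U=\{v\}$ we write $\cG_v$, $h^v$ and $H^v$.

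\begin{lemma}[Effect of a deletion]\label{lem:delete}
Consider the vertices outside $U$ that are saturated at time $t$ in exactly one of the processes on $G$ and on $G-U$. Their number is at most the number of edges of $G(t)$ between $U$ and $V\setminus U$.
\end{lemma}
\begin{proof}
Consider the $\ell^1$-distance on $V\setminus U$ between the two degree sequences. An accepted edge between $U$ and $V\setminus U$ increases it by at most $1$. Suppose that an edge inside $V\setminus U$ is accepted in only one process. Then one of its end-vertices is saturated only in the other process, and the difference there drops by $1$. At the second end-vertex it grows by at most $1$. So such edges do not increase the distance.
\end{proof}

\begin{lemma}[One vertex]\label{lem:one}
Let $\delta_v:=2T\,\ev\deg_{G(T)}(v)$ and $t\le T$.
\begin{enumerate}[label=(\alph*)]
\item For any independent constraints, $\ev|\hat H_v(t)-H^v(t)|\le\delta_v$. Moreover, $\deg_{G(t)}(v)=\min\{d(v),N\}$ with probability at least $1-\delta_v$, for a variable $N$ that has law $\poi(H^v(t))$ given $\cG_v$ and $d(v)$.
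\item In setting~(I), $|\hat H_v(t)-H^v(t)|\le2\Delta T$ and $\ev(X_v(t)\mid\cG_v)=(1+O(T))\Psi_v(H^v(t))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:delete} gives $|\hat h_v(t)-h^v(t)|\le2\deg_{G(t)}(v)$. Given $\cG_v$ and $d(v)$, the function $h^v$ is deterministic, and the degree of $v$ jumps with intensity $\hat h_v$ until $v$ saturates. Part~(a) follows from the Poisson embedding. In setting~(I), the degree lies between Poisson processes of intensities $(h^v-2\Delta)^+$ and $h^v+2\Delta$ until $v$ saturates. So (b) follows from $|(\log\Psi_v)'|\le1$.
\end{proof}

Put $\beta(y):=((1-y^2)^+)^3$ and $\chi(y):=y\beta(y)$. With $\Gamma_v(t):=H^v(t)-\lambda_v(t)$, let
\[
\cE_v(t):=\bigl|\ev\chi(\Gamma_v(t))\bigr|+\ev\bigl[1-\beta(\Gamma_v(t))\bigr].
\]
The two terms are truncated versions of the mean and of the second moment of $\Gamma_v(t)$.

\begin{proposition}[Rates are close to the mean field]\label{prop:rates}
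We have $\sum_v\int\cE_v\,\bar a_v\,\dd\nu_v\le C\bar\kappa nT$, where in setting~(II) the integrals are restricted to $\{\lambda_v<L\}$.
\end{proposition}
\begin{proof}
We first show that in Proposition~\ref{prop:weak} we may replace $X_v\ell_v(t,\hat H_v)$ by $\Psi_v(H^v)\ell_v(t,H^v)$. In setting~(I), both vanish unless $|\Gamma_v(t)|\le1+2\Delta$, and then $\Psi_v(H^v(t))\le C\bar a_v(t)$ by~\eqref{eq:psi}. By Lemma~\ref{lem:one}(b), their expectations differ by $O(T\bar a_v(t))$. Also $\int\bar a_v\,\dd\nu_v\le\Delta+1$ by~\eqref{eq:nu}. In setting~(II) the expectations differ by at most $4T\kappa(v)$, by Lemma~\ref{lem:one}(a), and $\nu_v(\lambda_v<L)\le L+1$.

Now take $\varphi\in\{\beta,\chi\}$ and continuous functions $\theta_v\colon[0,T]\to[-1,1]$, which in setting~(II) vanish on $\{\lambda_v\ge L\}$. By~\eqref{eq:psi}, for a small absolute constant $c>0$,
\[
\ell_v(t,H):=c\,\theta_v(t)\,\varphi(H-\lambda_v(t))\,\frac{\Psi_v(\lambda_v(t))}{\Psi_v(H)}
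\]
is a test family. We obtain $\sum_v\int\theta_v\,\bigl(\ev\varphi(\Gamma_v)-\varphi(0)\bigr)\bar a_v\,\dd\nu_v\le C\bar\kappa nT$. It remains to take the supremum over the $\theta_v$.
\end{proof}

\subsection{Lower bound on the density of a ball}\label{ss:lower}
Let $\bb$ be an admissible tree with distinct types, and identify its nodes with their types. Let $U$ be this set of vertices, $v$ the root and $k:=|U|$. Let $g(\bb)$ be the density of the event that $B^R_T(v)=\bb$ and that no other edge inside $U$ is activated by time $T$.

\begin{lemma}[Density ratio]\label{lem:ratio}
In setting~(II), assume that every $u\in U$ has degree at most $L$ in $\bb$, and that $\kappa(u)\le L$ and $\lambda_u(\sigma_u)<L$. Then, in both settings,
\[
g(\bb)\ge\bar g(\bb)\Bigl(1-CT-C\sum_{u\in U}\cE_u(\sigma_u)\Bigr).
\]
The same holds for the joint density of two balls at a pair of such trees with disjoint sets of types, when $U$ is the union of these sets and $\bar g$ is the product density.
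\end{lemma}
\begin{proof}
The proof does not use that $\bb$ is connected, so it covers both statements. Note that $k\le C$. Condition on the constraints in $U$ and on the activation times of the edges of $\bb$ being as prescribed, and on the other edges inside $U$ being activated after $T$. This has density at least $\ee^{-k^2T}\prod_up^u_{d_u}$, and it does not affect the law of $\cG_U$.

Call an edge $uy$ with $u\in U$ and $y\notin U$ an offer to $u$ if $y$ is unsaturated when the edge is activated. If each $u\in U$ receives fewer than $k_u$ offers before time $\sigma_u$, then the ball equals $\bb$. Let $P$ be the conditional probability of this event.

Condition further on $\cG_U$. By Lemma~\ref{lem:delete}, the offers to $u$ have intensity at most $h^U_u(t)+J(t-)$, where $J(t)$ counts the edges of $G(t)$ between $U$ and $V\setminus U$. We can also regard $\cG_U$ as part of the unconditioned process. There, Lemma~\ref{lem:delete} for the host $G-u$ gives $H^U_u\le H^u+TJ_u$, where $J_u$ counts the edges between $U\setminus\{u\}$ and $V\setminus U$ accepted on $G-u$ by time $T$.

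In setting~(I) we have $J,J_u\le\Delta k$. The Poisson embedding and~\eqref{eq:psi} give
\[
P\ge\ev\prod_u\psi_{k_u}\bigl(H^U_u(\sigma_u)+\Delta kT\bigr)\ge\ee^{-CT}\,\ev\prod_u\psi_{k_u}\bigl(H^u(\sigma_u)\bigr).
\]
In setting~(II) we have $\ev J(T),\ev J_u\le\sum_{y\in U}\kappa(y)\le Lk$. With probability at least $1-CT$, all offers to each $u$ then come from points below the graph of $h^U_u$. The functions $\psi_j$ are $1$-Lipschitz, so $P\ge\ev\prod_u\psi_{k_u}(H^u(\sigma_u))-CT$. Moreover, $\prod_u\psi_{k_u}(\lambda_u(\sigma_u))\ge\ee^{-Lk}$. In both settings we arrive at
\begin{equation}\label{eq:ratio}
g(\bb)\ge\bar g(\bb)\bigl(\ee^{-CT}\,\ev\Pi-CT\bigr),\qquad\Pi:=\prod_u\frac{\psi_{k_u}(\lambda_u(\sigma_u)+y_u)}{\psi_{k_u}(\lambda_u(\sigma_u))},\quad y_u:=\Gamma_u(\sigma_u).
\end{equation}

The numbers $q_u:=-(\log\psi_{k_u})'(\lambda_u(\sigma_u))$ are deterministic and lie in $[0,1]$. We claim that
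\[
\Pi\ge1-\sum_u\Bigl(q_u\chi(y_u)+(k+1)\bigl(1-\beta(y_u)\bigr)\Bigr).
\]
If some $|y_u|\ge1$, then the right-hand side is at most $0$. Otherwise~\eqref{eq:psi} gives $\Pi\ge1+\log\Pi\ge1-\sum_u(q_uy_u+y_u^2)$. The claim follows because $y^2$ and $|y-\chi(y)|$ are both at most $1-\beta(y)$ on $[-1,1]$. Take expectations and insert the result into~\eqref{eq:ratio}.
\end{proof}

\subsection{Summing the errors}\label{ss:sum}
The total variation distance is the mass of the positive part of the difference of the two laws. Hence, for any set $\mathcal{N}$ of admissible trees with distinct types, $\bar B:=\bar B^R_T(o)$ satisfies
\begin{equation}\label{eq:tv}
\varepsilon_1\le\prob(\bar B\notin\mathcal{N})+\ev\Bigl[\bigl(1-g(\bar B)/\bar g(\bar B)\bigr)^+\,\one\{\bar B\in\mathcal{N}\}\Bigr].
\end{equation}
The same inequality holds for $\varepsilon_2$ and pairs of trees.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
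Let $\mathcal{N}$ contain all admissible trees with distinct types. Balls have at most $C$ nodes, so Lemma~\ref{lem:repeat} bounds the first term of~\eqref{eq:tv} by $CT$. By mass transport, \eqref{eq:nu} and Proposition~\ref{prop:rates},
\[
\ev\sum_{\ibf\in\bar B}\cE_\ibf(\sigma_\ibf)\le\ev\sum_{\ibf\in\bar B}\sum_{t\in S_\ibf}\cE_\ibf(t)=\ev\Bigl[|V(\bar B)|\sum_{t\in S_\varnothing}\cE_\varnothing(t)\Bigr]\le\frac Cn\sum_v\int\cE_v\bar a_v\,\dd\nu_v\le CT.
\]
Lemma~\ref{lem:ratio} now bounds the second term by $CT$. For $\varepsilon_2$ we use the two-ball versions of both lemmas, which adds the term $1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Given its type $v$, the degree of the root of $\mathcal{T}(T)$ has mean at most $\kappa(v)$ and second moment at most $\kappa(v)^2+\kappa(v)$. So these degrees are uniformly integrable. Consider any property of nodes, and let $A_j$ be the event that a node within distance $j$ of the root has it. Mass transport gives
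\[
\prob(A_{j+1})\le\prob(A_j)+\ev[\deg(\varnothing)\one_{A_j}].
\]
Thus $\prob(A_R)\le\omega(\prob(A_0))$ for a non-decreasing function $\omega$ with $\omega(0+)=0$, which is the same for all properties and along the whole sequence.

Fix $L\ge1$ and $\delta>0$. Call a node $\ibf$ bad if one of the following holds:
\[
\deg(\ibf)>L,\qquad\kappa(\ibf)>L,\qquad\lambda_\ibf(\max S_\ibf)\ge L,\qquad\sum_{t\in S_\ibf:\,\lambda_\ibf(t)<L}\cE_\ibf(t)>\delta.
\]
For a root of type $v$, the variable $\lambda_v(\max S_\varnothing)$ is the minimum of $\lambda_v(T)$ and the $d(v)$-th point of a unit PPP, so its mean is at most $\kappa(v)$. By Markov's inequality and Proposition~\ref{prop:rates}, the root is bad with probability at most $3\bar\kappa/L+C\bar\kappa T/\delta$.

If a ball has no bad node, then it satisfies the assumptions of Lemma~\ref{lem:ratio}, and $\cE_\ibf(\sigma_\ibf)\le\delta$ for all its nodes. Let $\mathcal{N}$ consist of the trees with distinct types and these two properties. Since $T\to0$, \eqref{eq:tv} and Lemmas~\ref{lem:repeat} and~\ref{lem:ratio} give
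\[
\limsup\varepsilon_1\le\omega(4\sup\bar\kappa/L)+C(L,R)\,\delta.
\]
Let $\delta\to0$ and then $L\to\infty$. For $\varepsilon_2$, we again use the two-ball versions of the lemmas.
\end{proof}

\section{Regular hosts and universality}\label{sec:univ}
In this section the constraints are i.i.d., and we return to activation rate $1/r$. Thus $H^v$ and the right-hand side of~\eqref{eq:lambda} carry a factor $1/r$, and $\bar g$ carries a factor $1/r$ per edge. For the usual PWIT put $\Psi:=\sum_kp_k\psi_k$, let $\lambda$ solve $\lambda'=\Psi(\lambda)$ with $\lambda(0)=0$, and put $a:=\lambda'$. The function $\varrho_k(y):=\ev(k-\poi(y))^+$ has derivative $-\psi_k$.

\subsection{The optimal rate}\label{ss:regular}
Let $D\le\Delta$, and let $\rho(t):=\sum_kp_k\varrho_k(\lambda(t))$ be the mean unused capacity of the root of the PWIT. We have $\rho'=-a^2$ and $a\le\rho\le\Delta a$. Thus $(1/\rho)'\ge\Delta^{-2}$, and so
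\begin{equation}\label{eq:decay}
a(t)\le\rho(t)\le\Delta^2/t.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
For $t\le t_0:=\sqrt r$ this is Theorem~\ref{thm:main}. For $t>t_0$, couple the balls of radius $R+1$ at time $t_0$ so that they differ with probability at most $Cr^{-1/2}$. By mass transport and~\eqref{eq:decay}, the probability that a node within distance $R$ of the root is unsaturated at time $t_0$ is at most $Ca(t_0)\le Cr^{-1/2}$. Outside these two events, the balls of radius $R$ agree and never change again.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
In a subgraph of $K_{m,m}$ the two sides have equal degree sums. So the total unused capacity is at least the absolute difference of the constraint sums of the two sides. By the central limit theorem there is $c_0>0$ with $\ev\deg_{G(t)}(o)\le\ev(D)-c_0m^{-1/2}$ for all $m$ and $t$. The root of $\mathcal{T}(t)$ has mean degree $\ev(D)-\rho(mt/r)$. Degrees lie in $[0,\Delta]$, so~\eqref{eq:decay} gives
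\[
\Delta\,\varepsilon_1\ge c_0m^{-1/2}-\frac{\Delta^2r}{mt},
\]
also for unmarked balls. For the first claim take $m=\lceil(2\Delta^2/(c_0T))^2\rceil$ with $T=\min\{t/r,1\}$. For the second take $m=r$ and $t=\infty$.
\end{proof}

\subsection{Proof of the characterization}
\begin{proof}[Proof of Theorem~\ref{thm:univ}, (ii)$\Rightarrow$(i)]
Fix $t<\infty$, and note that (ii) forces $n\to\infty$. Condition on the constraints. If $A=V$, then $\kappa(o)$ is uniformly integrable, because $\deg_G(o)/r\to1$ in $L^1$. If $\ev(D)<\infty$, then by the law of large numbers every subsequence has a further subsequence along which this holds almost surely. By Theorem~\ref{thm:unbounded}, it suffices to study the trees built from the frozen constraints $d(v)$, and to average over the constraints afterwards.

Remove from $A$ the vertices with $\deg_A(v)>(1+\delta)r$, where $\delta\to0$ slowly. Their values $\deg_A(v)$ sum to $o(rn)$. So (ii) still holds, $G[A]$ has maximum degree at most $(1+o(1))r$, and in both cases $\sum_{u\notin A}\ev\kappa(u)=o(n)$.

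Put $b_v:=\psi_{d(v)}(\lambda)$ and $\Theta_v:=\varrho_{d(v)}(\lambda_v)-\varrho_{d(v)}(\lambda)$. For $v\in A$,
\[
\Theta_v'=-\frac1r\sum_{u\in A,\,u\sim v}(\bar a_u\bar a_v-b_ub_v)+b_v\Bigl(a-\frac1r\sum_{u\in A,\,u\sim v}b_u\Bigr)-\frac1r\sum_{u\notin A,\,u\sim v}\bar a_u\bar a_v.
\]
The sign $s_v$ of $\Theta_v$ is that of $\bar a_v-b_v$, so $(s_u+s_v)(\bar a_u\bar a_v-b_ub_v)\ge0$. Hence the first terms do not increase $\sum_{v\in A}|\Theta_v|$. The $b_u$ are independent, lie in $[0,1]$ and have mean $a$. So the second term has expected absolute value at most $|\deg_A(v)/r-1|+O(r^{-1/2})$. The third terms, summed over $v$ and integrated over $[0,t]$, contribute at most $\sum_{u\notin A}\kappa(u)$. Thus $\ev\sum_{v\in A}|\Theta_v(s)|=o(n)$ for every $s\le t$. By monotonicity in $s$, it follows that $\sup_{s\le t}|\lambda_v(s)-\lambda(s)|=o(1)$ for all $v$ outside a random set of expected size $o(n)$.

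Now fix an admissible tree with $j$ edges, with labels and constraints but without types. By the bound on the maximum degree, $o(nr^j)$ of its homomorphisms into $G[A]$ are non-injective or meet a given set of $o(n)$ vertices. Adding leaves one at a time, we see that it has $(1+o(1))nr^j$ homomorphisms in total. An injective one matches the prescribed constraints with probability $\prod_\ibf p_{d_\ibf}$. By Lemma~\ref{lem:density}, the averaged density of this tree is asymptotically at least $\prod_\ibf p_{d_\ibf}\psi_{k_\ibf}(\lambda(\sigma_\ibf))$, which is its density in the PWIT. The same count applies to a pair of trees. Scheff\'e's lemma gives convergence in total variation for one and for two roots. As in~\eqref{eq:second}, local convergence in probability follows, even with the constraints as marks.

Finally, every node of the PWIT saturates in finite time, since $\lambda(t)\to\infty$. So for large $t$, with probability close to $1$, all nodes within distance $R$ of the root are saturated. This event is determined by the marked ball of radius $R+1$, and on it the ball of radius $R$ is final. This gives the case $t=\infty$.
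\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}, (i)$\Rightarrow$(ii)]
We first show that for every $t<\infty$,
\begin{equation}\label{eq:conc}
H^o(t)\to\lambda(t)\quad\text{in probability}.
\end{equation}
Suppose that $p_1<1$, and put $Z:=\exp(-H^o(t))$. Apply (i) and Lemma~\ref{lem:one}(a) to the events that $o$ has degree $0$, and degree at least $2$. This gives $\ev Z\to\ee^{-\lambda(t)}$ and $\ev(-Z\log Z)\to\lambda(t)\ee^{-\lambda(t)}$. As $-z\log z$ is strictly concave on $[0,1]$, \eqref{eq:conc} follows.

Suppose that $p_1=1$, so that $a(t)=1/(1+t)$ and $\bar a_v=\ee^{-\lambda_v}$. By (i) and Theorem~\ref{thm:main}, $y:=\ev\bar a_o$ converges pointwise to $a$. By~\eqref{eq:lambda} we have $y'=-\ev[\bar a_o\lambda_o']$ and $y''=2\ev[\bar a_o(\lambda_o')^2]$. Hence
\[
\ev\bigl[\bar a_o(\lambda_o'-a)^2\bigr]=y''/2+2ay'+a^2y.
\]
The right-hand side tends to $a''/2+2aa'+a^3=0$ in the sense of distributions. It is non-negative, so its integral over $[\delta,t]$ tends to $0$ for each $\delta>0$. Since $(\bar a_v/a)'=(\bar a_v/a)(a-\lambda_v')$, the Cauchy--Schwarz inequality shows that $\bar a_o/a$ changes by $o(1)$ in $L^1$ between times $\delta$ and $t$. At time $\delta$ it is at most $1+\delta$ and has mean $1+o(1)$. Letting $\delta\to0$ gives $\lambda_o(t)\to\lambda(t)$ in probability. Now~\eqref{eq:conc} follows from the atoms of the measures $\nu_v$ in Proposition~\ref{prop:rates}.

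By~\eqref{eq:conc} and Lemma~\ref{lem:one}(a), there are deterministic sets $A$ with $|V\setminus A|=o(n)$ and the following two properties, uniformly in $v\in A$. First, $\int_0^1\ev X_v=\lambda(1)+o(1)$. Second, $H^v(1)\le\lambda(1)+o(1)$ with probability $1-o(1)$. For $v\in A$ put
\[
\Sigma_v:=\frac1r\sum_{u\in A,\,u\sim v}\int_0^1X_u(t)\,\dd t.
\]
We have $\Sigma_v\le\deg_A(v)/r$, and $\Sigma_v\le H^v(1)+d(v)/r$ by Lemma~\ref{lem:delete}. Therefore
\[
(\lambda(1)+o(1))\frac{\deg_A(v)}r=\ev\Sigma_v\le\lambda(1)+o(1)+o(1)\frac{\deg_A(v)}r.
\]
So $\deg_A(v)\le(1+o(1))r$, uniformly on $A$. On the other hand, for each fixed $t$,
\[
1-\ee^{-\lambda(t)}-o(1)\le\ev\deg_{G(t)}(o)\le\frac t{rn}\sum_{v\in A}\deg_A(v)+\frac{2|V\setminus A|}n\,\ev(D).
\]
Dividing by $t$ and letting $t\to0$ shows that $\sum_{v\in A}\deg_A(v)\ge(1-o(1))rn$. The two bounds imply~(ii).
\end{proof}

\section{The critical time}\label{sec:tc}
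In this section we prove Theorem~\ref{thm:tc}. We measure time by $X=\lambda(t)$. Let $(N_y)_{y\ge0}$ be a unit Poisson process independent of $D$, and put
\[
\Psi(y)=\prob(N_y<D),\qquad\Phi(y):=\prob(N_y<D-1)=\Psi(y)+\Psi'(y).
\]
Then $F_{\up}(t)=m(X):=\ev\min\{N_X,D\}=\int_0^X\Psi$. With $X_c:=\lambda(\hat t_c)$ we have $2t_c=m(X_c)$.

\begin{lemma}[Two criteria]\label{lem:criteria}
Let $X>0$. If $\Psi(X)<\ee^{1-X}$, then $X<X_c$. If $\int_0^X2y\Phi(y)\,\dd y\ge m(X)$, then $X\ge X_c$.
\end{lemma}
\begin{proof}
Insert a path with labels $t_1,\dots,t_k\le t$ at the root of the PWIT, and put $y_i:=\lambda(t_i)$. Its edges are all accepted if and only if two conditions hold, in which $D$ stands for the constraint of the node. Each end has fewer than $D$ other available children before its path edge. Each inner node has fewer than $D-1$ before its later path edge. This has probability $\Psi(y_1)\Psi(y_k)\prod_{i<k}\Phi(y_i\vee y_{i+1})$. Since $\dd t_i=\dd y_i/\Psi(y_i)$, the Mecke formula shows that generation $k$ of $G^\infty_{\up}(t)$ has expected size $\langle\one,\cK^{k-1}\one\rangle$, where
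\[
(\cK f)(y):=\frac1{\Psi(y)}\int_0^X\Phi(y\vee y')f(y')\,\dd y'\qquad\text{on }L^2([0,X],\Psi(y)\,\dd y).
\]
This operator is self-adjoint, and $\langle f,\cK f\rangle=\ev\bigl(\int_0^Xf(y)\one\{N_y<D-1\}\,\dd y\bigr)^2\ge0$.

As $\Phi(y\vee y')\le\sqrt{\Phi(y)\Phi(y')}$, the Cauchy--Schwarz inequality gives
\[
\norm\cK\le\int_0^X\frac{\Phi(y)}{\Psi(y)}\,\dd y=X+\log\Psi(X).
\]
If $\Psi(X)<\ee^{1-X}$, then this bound is below $1$ at $X$ and slightly beyond, so $X<X_c$. The second hypothesis says that $\langle\one,\cK\one\rangle\ge\langle\one,\one\rangle$. Jensen's inequality for the spectral measure then gives $\langle\one,\cK^k\one\rangle\ge\langle\one,\one\rangle$ for all $k$, so the expected total size is infinite.
\end{proof}

\begin{lemma}[A Poisson inequality]\label{lem:ineq}
For every law $\up$ and every $X>0$ we have $\Psi(X)+1-m(X)<\ee^{1-X}$.
\end{lemma}
\begin{proof}
The left-hand side equals $\ev\varphi(D)$, where $\varphi(k):=\prob(N_X<k)+1-\ev\min\{N_X,k\}$. We have
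\[
\varphi(k+1)-\varphi(k)=\prob(N_X=k)-\prob(N_X>k),
\]
and the ratio $\prob(N_X>k)/\prob(N_X=k)$ decreases to $0$ in $k$. So $\varphi$ is first non-increasing and then strictly increasing. Each $k\ge1$ therefore satisfies either $\varphi(k)\le\varphi(1)=2\ee^{-X}<\ee^{1-X}$ or $\varphi(k)<\varphi(\infty)=2-X\le\ee^{1-X}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tc}]
If $p_1<1$, then $m$ increases strictly to $\ev(D)>1$, so $m(X)=1$ for some finite $X$. Lemmas~\ref{lem:ineq} and~\ref{lem:criteria} give $X<X_c$. Hence $2t_c=m(X_c)>1$.

\emph{Lower bound for $D=d\ge3$.} If $X_c\ge3/2$, then $2t_c\ge\ev\min\{N_{3/2},2\}=2-\frac72\ee^{-3/2}>1.2$, which suffices. Otherwise Lemma~\ref{lem:criteria} gives $X_c-1\ge-\log\Psi(X_c)\ge1-\Psi(X_c)$. Thus $X_c\ge1$ and
\[
2t_c-1=X_c-1-\ev(N_{X_c}-d)^+\ge\gamma(X_c),\qquad\gamma(y):=\prob(N_y\ge d)-\ev(N_y-d)^+.
\]
For $y\le d/2$ we have $\gamma'(y)=\prob(N_y=d-1)-\prob(N_y\ge d)\ge0$. Hence
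\[
2t_c-1\ge\gamma(1)=\frac1\ee\sum_{k\ge0}\frac{1-k}{(d+k)!}\ge\frac1{\ee\,d!}\Bigl(1-\sum_{k\ge2}\frac{k-1}{20\cdot6^{k-2}}\Bigr)=\frac{0.928}{\ee\,d!}>\frac1{3\,d!}.
\]

\emph{Upper bound for $D=d\ge4$.} Let $X:=1+4/(3\,d!)\le19/18$. Differentiation shows that $\int_0^X2y(1-\Phi(y))\,\dd y=\ev\bigl(N_X(N_X-1)-d(d-1)\bigr)^+$. This equals
\[
\ee^{-X}\sum_{j\ge1}\frac{j(2d+j-1)X^{d+j}}{(d+j)!}\le\frac{2X^{d+1}\ee^{-X}}{d!}\Bigl(\Bigl(1-\frac X{d+1}\Bigr)^{-2}-\frac1{d+1}\Bigr).
\]
Here we kept the term $j=1$, and used $(2d+j-1)/(d+j)!\le2/(d!\,(d+1)^{j-1})$ for $j\ge2$. The bracket is at most $(1-19/90)^{-2}-1/5<1.41$. Also $X^d\ee^{-X}\le\ee^{-1+(d-1)(X-1)}\le\ee^{-5/6}<0.44$. So the integral is less than $1.25X/d!<X(X-1)$, and therefore $\int_0^X2y\Phi(y)\,\dd y>X>m(X)$. By Lemma~\ref{lem:criteria}, $2t_c\le m(X)<X$.

Finally, for $d\ge3$ the two bounds give
\[
t_c(d+1)-\frac12<\frac2{3(d+1)!}\le\frac1{6\,d!}<t_c(d)-\frac12.\qedhere
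\]
\end{proof}

\end{document}
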